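\documentclass[10pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,mdframed}
\usepackage[a4paper,left=2.8cm,right=2.8cm,top=3.5cm,bottom=3.5cm]{geometry}
\usepackage[colorlinks]{hyperref}
\newtheorem{theo}{Theorem}[part]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}
\newcommand{\X}{\mathbb X}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\bra}{\langle}
\newcommand{\ket}{\rangle}

\begin{document}

\title[Bourgain's method under H\"ormander's condition]{Bourgain's method under H\"ormander's condition in the semicommutative setting}
\author{Claude}
\date{Autonomous unpublished manuscript}

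\begin{abstract}
Moyart recently extended Bourgain's $K$-closedness theorem to operator-valued functions, for projections with an $L_2$-regular kernel on an Ahlfors regular space, under additional duality and density assumptions. We prove the theorem under the classical H\"ormander condition alone, on every doubling metric measure space. With the usual size condition, which cannot then be omitted, it holds on every upper doubling space. The duality and density assumptions are shown to be automatic. The main step is a Calder\'on-Zygmund decomposition valid for all H\"ormander kernels. It also gives the noncommutative weak type $(1,1)$ inequality for such kernels, which answers a question of Parcet without the restriction to convolution operators.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\part*{Introduction}

A theorem of Jones \cite{Jones} says that the $K$-functional of the couple of analytic Hardy spaces $(H_1,H_\infty)$ is equivalent to the restriction of the $K$-functional of $(L_1,L_\infty)$. In the language of Pisier \cite{Pisier}, the first couple is \textit{$K$-closed} in the second. Bourgain \cite{Bourgain} discovered that results of this kind follow from the Calder\'on-Zygmund decomposition, so that they hold for the range of a singular integral projection. His approach was developed further by Kislyakov and Xu \cite{KX}.

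\smallskip
This paper concerns the operator-valued form of Bourgain's theorem. Let $(\X,\rho)$ be a metric measure space, let $M$ be a semifinite von Neumann algebra and let $N:=L_\infty(\X)\bar\otimes M$. A projection $P$ on $L_2(N)$ defines the \textit{abstract Hardy spaces} $H_p(P)$, which are the closures of $L_p(N)\cap P(L_2(N))$ in $L_p(N)$, for the w*-topology if $p=\infty$. Moyart \cite{Moyart} proved that $(H_1(P),H_\infty(P))$ is quasi-complemented, and in particular $K$-closed, in $(L_1(N),L_\infty(N))$ under three hypotheses. The space $\X$ is Ahlfors regular. The kernel of $P$ satisfies a size condition and the $L_2$-H\"ormander condition of \cite{CCP}. Finally, $P$ satisfies a list of duality and density properties, called the \textit{technical assumptions}.

\smallskip
The second hypothesis reflects a known gap in noncommutative Calder\'on-Zygmund theory. For scalar functions, the natural regularity hypothesis on a kernel is H\"ormander's condition: for some $\kappa\geq2$,
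\begin{equation}\label{H}\tag{H}
\int_{\rho(x,y')>\kappa\rho(y,y')}|k(x,y)-k(x,y')|\,dx\leq H,\qquad y\neq y'.
\end{equation}
Parcet \cite{Parcet} obtained the operator-valued weak type $(1,1)$ inequality for Lipschitz kernels, and asked whether \eqref{H} suffices \cite[Remark 5.5]{Parcet}. Cadilhac, Conde-Alonso and Parcet \cite{CCP} reached an $L_2$-form of \eqref{H}, and also treated measures of polynomial growth on $\R^n$. Lai and Xu \cite{LaiXu} considered a summability condition close to the $L_1$-Dini condition. Very recently, Hong, Wang, Wang and Xu \cite{HWWX} answered the question for convolution operators on $\R^n$, and even for maximal families of them. They point out that they do not know how to obtain their key bound for general kernels.

\smallskip
We remove the three hypotheses. The space $\X$ is now any separable metric measure space which is doubling, or upper doubling in the sense of Hyt\"onen \cite{Hytonen}. A \textit{H\"ormander operator} is an $L_2$-bounded operator with a scalar kernel satisfying \eqref{H}. In the upper doubling case we also require the usual size condition. Section \ref{sec:hor} contains the precise definitions. Our main result is the following.

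\begin{mdframed}[skipabove=10pt]
\textbf{Theorem A} (Bourgain's method). \textit{Let $d\geq1$ and let $P$ be a bounded idempotent on $L_2(N^{\oplus d})$ such that the matrix entries of $P$ and $P^*$ are H\"ormander operators. For all $1\leq p_0,p_1\leq\infty$, the subcouple $(H_{p_0}(P),H_{p_1}(P))$ is quasi-complemented in $(L_{p_0}(N^{\oplus d}),L_{p_1}(N^{\oplus d}))$, with a constant independent of $M$, $p_0$ and $p_1$. Moreover, $P$ automatically satisfies the technical assumptions.}
\end{mdframed}
\medskip

The decomposition behind Theorem A answers Parcet's question for general kernels.

\begin{mdframed}[skipabove=10pt]
\textbf{Theorem B.} \textit{Every H\"ormander operator $T$ on $L_2(N)$ is of weak type $(1,1)$: with a constant $C$ independent of $M$, and with $\sigma$ the trace of $N$,
\[\sup_{s>0}\,s\,\sigma\big(1_{(s,\infty)}(|Tf|)\big)\leq C\|f\|_1,\qquad f\in(L_1\cap L_2)(N).\]}
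\end{mdframed}
\medskip

To our knowledge, both statements are new already for $\R^n$ with the Lebesgue measure. We do not treat maximal operators or operator-valued kernels.

\smallskip
The algebraic form of our decomposition is that of \cite{CCP}. What is new is the estimate of the bad part $\sum_nb_n$, for which no bound on $\sum_n\|b_n\|_1$ is available. We fix $x$ and write $k(x,\cdot)$ as an integral of indicator functions of level sets. For a level set $A$ and a point of $A$, we group the consecutive generations of cubes in which $A$ has density at most $1/2$. Over each group the bad terms telescope. The group ends at a cube in which $A$ has density at least $1/2$, and on such a cube the Cauchy-Schwarz inequality loses only a constant. The outcome is Theorem \ref{key}, an estimate which is linear in the $L_1$-oscillation of the kernel.

\smallskip
Part 1 fixes the notation. Part 2 derives Theorems A and B from the decomposition. Part 3 contains applications, and an example showing that \eqref{H} alone is not enough without doubling. The decomposition is proved in Part 4, which can be read directly after Section \ref{sec:hor}.

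\part{Preliminaries}

\section{Noncommutative integration}

We refer to \cite{FK,PX,DDP} for this section. Let $N$ be a von Neumann algebra with a normal semifinite faithful trace $\sigma$. We write $L_p=L_p(N)$ and $\bra x,y\ket=\sigma(xy^*)$, and $p'$ is the exponent conjugate to $p$. The distribution function of $x$ is $\lambda_x(s)=\sigma(1_{(s,\infty)}(|x|))$, and $\mu_x$ is its singular function. We have
\[K_t(x):=K_t(x,L_1,L_\infty)=\int_0^t\mu_x,\qquad \|xy\|_1\leq\int_0^\infty\mu_x\mu_y.\]
If $E$ is an exact interpolation space for $(L_1,L_\infty)$ with K\"othe dual $E^\times$, then $\int_0^\infty\mu_x\mu_y<\infty$ for $x\in E$ and $y\in E^\times$ \cite[Section 5]{DDP}. If the norm of $E$ is order-continuous, then $E^\times$ is the dual of $E$.

For $t>0$, set $x^{>t}:=x1_{(t,\infty)}(|x|)$ and $x^{\leq t}:=x-x^{>t}$. By functional calculus, if $1\leq p\leq r\leq q\leq\infty$ and $\theta>0$, then
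\begin{equation}\label{cut}
\|x\|_r\leq t\theta^{1/r}\quad\Longrightarrow\quad\|x^{>t}\|_p\leq t\theta^{1/p}\ \text{ and }\ \|x^{\leq t}\|_q\leq t\theta^{1/q}.
\end{equation}
We also use the Marcinkiewicz theorem: a bounded operator on $L_2$ which is of weak type $(1,1)$ is $L_p$-bounded for $1<p<2$, with a bound depending only on $p$ and the two endpoint bounds.

\section{Abstract Hardy spaces}

A subcouple $(A_0,A_1)$ of a compatible couple $(E_0,E_1)$ is \textit{quasi-complemented} with constant $C$ if, whenever $u_j\in E_j$ and $u_0+u_1\in A_0+A_1$, there are $a_j\in A_j$ with $a_0+a_1=u_0+u_1$ and $\|a_j\|_{E_j}\leq C\|u_j\|_{E_j}$. This implies $K$-closedness, that is, $K_t(a,A_0,A_1)\leq CK_t(a,E_0,E_1)$ for $a\in A_0+A_1$ and $t>0$.

Let $P$ be a bounded idempotent on $L_2$. We set
\[P^\perp:=I-P^*,\qquad V:=P(L_2),\qquad W:=P^\perp(L_2).\]
Then $W$ is the orthogonal complement of $V$, and $(P^\perp)^\perp=P$. For an exact interpolation space $E$, let $H_E(P)$ be the $\sigma(E,E^\times)$-closure of $V\cap E$, and put $H_p(P):=H_{L_p}(P)$. The \textit{technical assumptions} of \cite{Moyart} require the following for every such $E$ with order-continuous norm.
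\begin{enumerate}[label=(T\arabic*)]
\item The annihilators of $H_E(P)$ and $H_{E^\times}(P)$ are $H_{E^\times}(P^\perp)$ and $H_E(P^\perp)$.
\item $H_E(P)=H(P)\cap E$ and $H_{E^\times}(P)=H(P)\cap E^\times$, for a subspace $H(P)$ which is independent of $E$ and $\sigma(L_1+L_\infty,L_1\cap L_\infty)$-closed.
\item $V\cap L_1\cap L_\infty$ is norm-dense in $H_E(P)$ and w*-dense in $H_{E^\times}(P)$.
\end{enumerate}
We do not assume any of these. Instead, we define
\[H(P):=\big\{x\in L_1+L_\infty\ :\ \bra x,u\ket=0\ \text{ for all }u\in W\cap L_1\cap L_\infty\big\}.\]

\begin{defi}
Let $1\leq p<q\leq\infty$. A closed subspace $V$ of $L_2$ is \textit{$(p,q)$-closed} with constant $C$ if, whenever $y\in L_2\cap L_p$, $z\in L_2\cap L_q$ and $y+z\in V$, there is $w\in L_2$ such that
\[y-w\in V,\qquad\|w\|_p\leq C\|y\|_p,\qquad\|w\|_q\leq C\|z\|_q.\]
We call $w$ a \textit{correction} of $(y,z)$. Note that $z+w\in V$, and that $w=0$ works if $y=0$ or $z=0$.
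\end{defi}

\part{Bourgain's method under H\"ormander's condition}

\section{Operators of Calder\'on-Zygmund type}

In this section $N$ is any semifinite von Neumann algebra. The next definition comes from \cite{Moyart}, up to the normalization of the constant.

\begin{defi}
An operator $T$ on $L_2$ is of \textit{Calder\'on-Zygmund type} with constant $C$ if $\|T\|\leq C$ and, for all $s>0$ and $y\in L_1\cap L_2$, there are $a,b\in L_2$ and a projection $p\in N$ such that
\[y=a+b,\qquad\|a\|_2^2\leq Cs\|y\|_1,\qquad\sigma(1-p)\leq Cs^{-1}\|y\|_1,\qquad\|pT(b)p\|_1\leq C\|y\|_1.\]
\end{defi}

Implicit constants in this section depend on $C$ only.

\begin{mdframed}[skipabove=10pt]
\begin{theo}\label{abstract}
Let $P$ be an idempotent such that $P$ and $P^\perp$ are of Calder\'on-Zygmund type with constant $C$. Then $P$ satisfies the technical assumptions, and $H_p(P)=H(P)\cap L_p$ for $1\leq p\leq\infty$. If $x\in H(P)$ and $x=y+z$ with $y\in L_{p_0}$, $z\in L_{p_1}$, where $1\leq p_0,p_1\leq\infty$, then $x=y'+z'$ with
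\[y'\in H_{p_0}(P),\quad z'\in H_{p_1}(P),\qquad\|y'\|_{p_0}\lesssim\|y\|_{p_0},\quad\|z'\|_{p_1}\lesssim\|z\|_{p_1}.\]
\end{theo}
\end{mdframed}
\medskip

We work inside $L_2$ as long as possible, since no density problem arises there. The first lemma is Bourgain's argument, in the form given to it in \cite{Moyart}. The second is a version of Pisier's duality principle \cite{Pisier}.

\begin{lemm}\label{bourgain}
An operator $T$ of Calder\'on-Zygmund type is of weak type $(1,1)$. If it is idempotent, its range is $(1,2)$-closed.
\end{lemm}
\begin{proof}
Write $Ty=Ta+pT(b)p+(1-p)T(b)+pT(b)(1-p)$. The last two terms have a support of trace at most $\sigma(1-p)$, so
\[\lambda_{Ty}(4s)\leq s^{-2}\|Ta\|_2^2+s^{-1}\|pT(b)p\|_1+2\sigma(1-p)\lesssim s^{-1}\|y\|_1.\]
Now let $T$ be idempotent, let $y+z$ be in its range, and let $\alpha=\|y\|_1$ and $\beta=\|z\|_2$ be finite and nonzero. Decompose $y$ at height $s=\beta^2/\alpha$, and put $w:=y-Tb=T(a+z)-z$. The second expression gives $\|w\|_2\lesssim\beta$. The first gives $\|pwp\|_1\lesssim\alpha$. Hence $\|w\|_1\leq\|pwp\|_1+2\sigma(1-p)^{1/2}\|w\|_2\lesssim\alpha$.
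\end{proof}

\begin{lemm}\label{dual}
Let $W$ be $(p,q)$-closed with constant $C_0$, where $p\leq2\leq q$. Let $\ell$ be a linear form on $W\cap L_p\cap L_q$ such that $|\ell(u)|\leq\min\{\alpha\|u\|_p,\beta\|u\|_q\}$. Then $\ell=\bra\,\cdot\,,w\ket$ for some $w\in L_2$ with $\|w\|_{p'}\leq(C_0+1)\alpha$ and $\|w\|_{q'}\leq(C_0+1)\beta$.
\end{lemm}
\begin{proof}
For $u\in L_2$, let $\nu(u)$ be the infimum of $\alpha\|y\|_p+\beta\|z\|_q$ over all decompositions $u=y+z$ in $L_2$. This is a seminorm, and $\nu(u)\leq(\alpha+\beta)\|u\|_2$ by \eqref{cut}. Let $u=y+z\in W\cap L_p\cap L_q$, and let $v$ be a correction of $(y,z)$. Then $y-v\in W\cap L_p$ and $z+v\in W\cap L_q$. Their sum is $u$, so both lie in $L_p\cap L_q$. Therefore $|\ell(u)|\leq(C_0+1)\nu(u)$. By the Hahn-Banach theorem, $\ell$ extends to $L_2$ with the same bound, and the extension is represented by some $w\in L_2$. Testing on $L_1\cap L_\infty$ gives the two estimates.
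\end{proof}

From now on $P$ is as in Theorem \ref{abstract}. The hypotheses are symmetric in $P$ and $P^\perp$. The next proof adapts the Wolff-type argument of \cite{KX}.

\begin{prop}\label{oneinfty}
The spaces $V$ and $W$ are $(1,\infty)$-closed. Moreover, $H(P)\cap L_2=V$.
\end{prop}
\begin{proof}
\textit{Step 1: three couples.} By Lemma \ref{bourgain}, $V$ and $W$ are $(1,2)$-closed. If $u\in W$ and $w$ is a correction of $(u^{>t},u^{\leq t})$, then $u^{>t}-w\in W\cap L_1$ tends to $u$ in $L_2$ as $t\to0$. So $W\cap L_1$ is dense in $W$, and likewise $V\cap L_1$ is dense in $V$.

Let $y+z\in V$ with $y\in L_2$ and $z\in L_2\cap L_\infty$. Apply Lemma \ref{dual} with $(p,q)=(1,2)$ to the form $\ell(u)=\bra u,y\ket=-\bra u,z\ket$ on $W\cap L_1$. We get $w$ with $\|w\|_2\lesssim\|y\|_2$ and $\|w\|_\infty\lesssim\|z\|_\infty$, such that $y-w$ is orthogonal to $W\cap L_1$. Hence $y-w\in V$, and $V$ is $(2,\infty)$-closed.

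Both $P$ and $P^*=I-P^\perp$ are of weak type $(1,1)$, so $P$ is $L_p$-bounded for $1<p<\infty$. Thus $V$ is $(3/2,3)$-closed, with the correction $y-Py=Pz-z$.

The constants just obtained do not change if $\sigma$ is multiplied by a positive number. To prove that $V$ is $(1,\infty)$-closed, we may therefore assume that $y+z\in V$ with $\|y\|_1=\|z\|_\infty=1$.

\textit{Step 2: an $L_2$-bound.} Let $y_0$ be the element of least $L_2$-norm in $y+V$, and put $\delta:=\|y_0\|_2$. Correcting $(y,-y_0)$ and $(y_0,z)$ gives $u,v\in y+V$ with
\[\|u\|_1\lesssim1,\quad\|u\|_2\lesssim\delta,\qquad\|v\|_2\lesssim\delta,\quad\|v\|_\infty\lesssim1.\]
By H\"older's inequality, $\|u\|_{3/2}+\|v\|_3\lesssim\delta^{2/3}$. Correcting $(u,-v)$ gives an element of $y+V$ whose norms in $L_{3/2}$ and $L_3$, hence in $L_2$, are $\lesssim\delta^{2/3}$. So $\delta\lesssim\delta^{2/3}$, that is, $\delta\lesssim1$.

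\textit{Step 3: splitting $V$.} We claim that every $x\in V$ can be written $x_1+x_\infty$ with $x_1,x_\infty\in V$ and $\|x_1\|_1+\|x_\infty\|_\infty\lesssim\|x\|_2$. Let $\|x\|_2=1$, and put $g:=P(x^{>1})$ and $h:=P(x^{\leq1})$. Then $x=g+h$, and $\|g\|_{3/2}$, $\|g\|_2$, $\|h\|_2$, $\|h\|_3$ are all $\lesssim1$. For $0<t<1$, correct $(g^{>t},g^{\leq t})$ for the exponents $(1,2)$ and $(h^{>1/t},h^{\leq1/t})$ for the exponents $(2,\infty)$. By \eqref{cut}, this yields $g',h'\in V$ with
\[\|g'\|_1\lesssim t^{-1/2},\quad\|g-g'\|_2\lesssim t^{1/4},\qquad\|h'\|_\infty\lesssim t^{-1},\quad\|h-h'\|_2\lesssim t^{1/2}.\]
Fix $t$, depending only on $C$, so that $\|x-g'-h'\|_2\leq1/2$, and iterate with the remainder. The two resulting series converge geometrically in $L_1\cap L_2$ and in $L_2\cap L_\infty$, which proves the claim.

Apply the claim to $x=u-v$. Then $w:=u-x_1=v+x_\infty$ lies in $y+V$, and $\|w\|_1+\|w\|_\infty\lesssim1$. So $V$ is $(1,\infty)$-closed, and so is $W$ by symmetry.

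\textit{Step 4: density.} Let $u\in W\cap L_1$ and let $w$ be a $(1,\infty)$-correction of $(u^{>t},u^{\leq t})$. Then $\|w\|_2^2\lesssim t\|u^{>t}\|_1\leq\|u^{>t}\|_2^2$. So $u^{\leq t}+w\in W\cap L_1\cap L_\infty$ tends to $u$ in $L_2$ as $t\to\infty$. With Step 1, this shows that $W\cap L_1\cap L_\infty$ is dense in $W$. Hence $H(P)\cap L_2=V$.
\end{proof}

\begin{lemm}\label{corr}
If $y\in L_1$, $z\in L_\infty$ and $y+z\in H(P)$, there is $w$ such that $y-w\in H(P)$, $\|w\|_1\lesssim\|y\|_1$ and $\|w\|_\infty\lesssim\|z\|_\infty$.
\end{lemm}
\begin{proof}
Apply Lemma \ref{dual} with $(p,q)=(1,\infty)$ to $\ell(u)=\bra u,y\ket=-\bra u,z\ket$ on $W\cap L_1\cap L_\infty$.
\end{proof}

\begin{lemm}\label{orth}
If $x\in H(P)$, $x'\in H(P^\perp)$ and $\int_0^\infty\mu_x\mu_{x'}<\infty$, then $\bra x,x'\ket=0$.
\end{lemm}
\begin{proof}
Let $x=u|x|$ be the polar decomposition. For $t>0$, put $y_t:=u(|x|-\mu_x(t))_+$ and $z_t:=x-y_t$. Their singular functions are $(\mu_x-\mu_x(t))_+$ and $\min\{\mu_x,\mu_x(t)\}$. Hence $\|y_t\|_1\leq K_t(x)$ and $\|z_t\|_\infty\leq K_t(x)/t$. Let $w_t$ be given by Lemma \ref{corr}, and put $v_t:=y_t-w_t$. Then $v_t\in H(P)\cap L_1$ and $x-v_t\in H(P)\cap L_\infty$. Splitting $x'$ in $L_1+L_\infty$, we get
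\[|\bra w_t,x'\ket|\lesssim\delta(t):=t^{-1}K_t(x)K_t(x').\]
Chebyshev's integral inequality for nonincreasing functions gives $\delta(t)\leq\int_0^t\mu_x\mu_{x'}$. The same integral bounds $|\bra y_t,x'\ket|$. So $\bra v_t,x'\ket\to0$ as $t\to0$.

By Proposition \ref{oneinfty}, $H(P)\cap L_1\cap L_\infty=V\cap L_1\cap L_\infty$, and $x'$ annihilates this space. If $x\in L_1$, the space contains $x-v_t$, and the lemma follows. The case $x'\in L_1$ is symmetric.

In the remaining case, $\mu_x$ and $\mu_{x'}$ both tend to $0$ at infinity, since their product is integrable and neither of them is. The differences $v_t-v_{t'}$ lie in $H(P)\cap L_1\cap L_\infty$, so $\bra v_t,x'\ket$ is constant, hence zero. Thus $\bra x,x'\ket=\bra z_t+w_t,x'\ket$ for every $t$. As $t\to\infty$, $\bra z_t,x'\ket\to0$ by dominated convergence. For $t_0<t$, Chebyshev's inequality on $(t_0,t)$ gives
\[\delta(t)\leq K_{t_0}(x)\frac{K_t(x')}t+K_{t_0}(x')\frac{K_t(x)}t+\int_{t_0}^\infty\mu_x\mu_{x'}.\]
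Letting $t\to\infty$ and then $t_0\to\infty$, we get $\delta(t)\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{abstract}]
Let $E$, $F$ be intermediate spaces for $(L_1,L_\infty)$ such that $\int\mu_x\mu_{x'}<\infty$ for $x\in E$, $x'\in F$. The annihilator of $V\cap L_1\cap L_\infty$ in $F$ is $H(P^\perp)\cap F$, by definition. The annihilator of $H(P^\perp)\cap F$ in $E$ contains $H(P)\cap E$ by Lemma \ref{orth}. It is no larger, because $H(P^\perp)\cap F$ contains $W\cap L_1\cap L_\infty$. By the bipolar theorem, $H(P)\cap E$ is the $\sigma(E,F)$-closure of $V\cap L_1\cap L_\infty$. It is then also the closure of $V\cap E$. Applied to $P$ and $P^\perp$, with the pairs $(E,E^\times)$, $(E^\times,E)$ and $(E^\times,E^{\times\times})$, this gives (T1)--(T3). The pair $(L_p,L_{p'})$ gives $H_p(P)=H(P)\cap L_p$.

Now let $x=y+z\in H(P)$. The last assertion is trivial if $y=0$ or $z=0$. If $p_0=p_1$, we can take for $y'$ and $z'$ multiples of $x$. So assume that $p_0<p_1$, and choose $t,\theta>0$ with $\|y\|_{p_0}=t\theta^{1/p_0}$ and $\|z\|_{p_1}=t\theta^{1/p_1}$. Put $y_1:=y^{>t}+z^{>t}$ and $z_1:=y^{\leq t}+z^{\leq t}$. By \eqref{cut},
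\[\|y_1\|_r\leq2t\theta^{1/r}\quad(r=1,p_0),\qquad\|z_1\|_r\leq2t\theta^{1/r}\quad(r=p_1,\infty).\]
Lemma \ref{corr}, applied to $(y_1,z_1)$, gives $w$ with $\|w\|_r\lesssim t\theta^{1/r}$ for $r=1,\infty$, hence for every $r$. Take $y':=y_1-w$ and $z':=z_1+w$.
\end{proof}

\section{H\"ormander operators}\label{sec:hor}

Let $(\X,\rho)$ be a separable metric space with a Borel measure, written $|\cdot|$ or $dx$. We assume that every open ball $B_r(x)$ has finite positive measure. A \textit{dominating function} is a function $\Lambda(x,r)$, nondecreasing in $r$, such that
\[|B_r(x)|\leq\Lambda(x,r),\qquad\Lambda(x,2r)\leq C_\X\Lambda(x,r),\qquad x\in\X,\ r>0.\]
We consider two cases. In the \textit{doubling case}, $\Lambda(x,r):=|B_r(x)|$ is a dominating function. In the \textit{upper doubling case}, some dominating function $\Lambda$ is given. A typical example is $\Lambda(x,r)=Cr^n$. No covering property of the metric is assumed.

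A bounded operator $S$ on $L_2(\X)$ is \textit{given by} a Borel kernel $k$ if, for all bounded Borel sets $E$, $F$ at positive distance, $k$ is integrable on $E\times F$ and $\int_ES1_F=\int_{E\times F}k$. Then
\[S1_F(x)=\int_Fk(x,y)\,dy\qquad\text{for almost every $x$ with }\rho(x,F)>0.\]

Let $M$ be a semifinite von Neumann algebra with trace $\tau$, and let $N:=L_\infty(\X)\bar\otimes M$, with the tensor product trace $\sigma$. We fix $\kappa\geq2$.

\begin{defi}
The operator $S$, and its amplification $T=S\otimes I$ on $L_2(N)$, are \textit{H\"ormander operators} with constant $H$ if $\|S\|\leq H$ and $S$ is given by a kernel satisfying \eqref{H}. In the upper doubling case we require in addition
\begin{equation}\label{size}
|k(x,y)|\leq\frac H{\Lambda(y,\rho(x,y))},\qquad x\neq y.
\end{equation}
\end{defi}

The identity is a H\"ormander operator, with kernel $0$. Ahlfors regular spaces are doubling, and the $L_2$-H\"ormander condition implies \eqref{H} with $\kappa=3$ by the Cauchy-Schwarz inequality. So all the operators considered in \cite{Moyart} are covered. The following theorem is proved in Part 4.

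\begin{mdframed}[skipabove=10pt]
\begin{theo}[Calder\'on-Zygmund decomposition]\label{CZ}
Let $s>0$ and $f\in(L_1\cap L_2)(N)$. There are $a,b\in L_2(N)$ and a projection $p\in N$ such that $f=a+b$ and
\begin{itemize}[nosep]
\item $\|a\|_2^2\leq Cs\|f\|_1$,
\item $\sigma(1-p)\leq Cs^{-1}\|f\|_1$,
\item $\|pT(b)p\|_1\leq CH\|f\|_1$ for every H\"ormander operator $T$ with constant $H$.
\end{itemize}
The constant $C$ depends only on $C_\X$ and $\kappa$.
\end{theo}
\end{mdframed}

\begin{coro}\label{matrix}
A $d\times d$ matrix $T=(T_{ij})$ of H\"ormander operators with constant $H$ is of Calder\'on-Zygmund type on $L_2(N^{\oplus d})$, with a constant depending only on $C_\X$, $\kappa$, $H$ and $d$.
\end{coro}
\begin{proof}
As in \cite{Moyart}, decompose each coordinate $f_j=a_j+b_j$, with projection $p_j$. Let $p$ be the projection whose $d$ coordinates all equal $p_1\wedge\dots\wedge p_d$. The trace of $1-p$ is at most $d\sum_j\sigma(1-p_j)$, and $\|pT(b)p\|_1\leq\sum_{i,j}\|p_jT_{ij}(b_j)p_j\|_1$.
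\end{proof}

\begin{proof}[Proof of Theorems A and B]
Theorem B follows from Corollary \ref{matrix} and Lemma \ref{bourgain}. Under the hypotheses of Theorem A, the entries of $P$ and of $P^\perp=I-P^*$ are H\"ormander operators. So both are of Calder\'on-Zygmund type, and Theorem \ref{abstract} applies in $N^{\oplus d}$. The constant depends only on $C_\X$, $\kappa$, $H$ and $d$.
\end{proof}

\part{Applications}

\section{Interpolation spaces}

\begin{mdframed}[skipabove=10pt]
\begin{coro}\label{interp}
Let $P$ be as in Theorem A. Let $1\leq p_0<p_1\leq\infty$, $0<\theta<1$ and $\frac1p=\frac{1-\theta}{p_0}+\frac\theta{p_1}$. Then
\[(H_{p_0}(P),H_{p_1}(P))_{\theta,p}=H_p(P).\]
If $P$ is self-adjoint and $p_1<\infty$, then also $[H_{p_0}(P),H_{p_1}(P)]_\theta=H_p(P)$. The norms are equivalent, with constants independent of $M$.
\end{coro}
\end{mdframed}
\begin{proof}
By Theorem \ref{abstract}, $H_{p_0}(P)+H_{p_1}(P)=H(P)\cap(L_{p_0}+L_{p_1})$, and the two $K$-functionals are equivalent on this space. This gives the first identity.

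For the second we use Moyart's form of Pisier's method (\cite[Theorem A]{Moyart}, proved in \cite{MoyartNote}). It gives the identity for an orthogonal projection $P$ if, for every semifinite algebra $O$, the projection $Q=P\otimes I_{L_2(O)}$ has the following properties, uniformly in $O$. It satisfies the technical assumptions and is $L_r$-bounded for $1<r<\infty$. The couples $(H_1(Q),H_2(Q))$ and $(H_1(Q^\perp),H_2(Q^\perp))$ are quasi-complemented in $(L_1,L_2)$. Finally, the algebraic tensor product $H_\infty(P^\perp)\odot O$ is contained in $H_\infty(Q^\perp)$.

All but the last property follow from Theorems A and B, with $M\bar\otimes O$ in place of $M$. The last one holds because $(W\cap L_\infty)\odot(L_2\cap L_\infty)(O)$ lies in $H_\infty(Q^\perp)$ and the tensor product is separately w*-continuous.
\end{proof}

\begin{rem}
The complex identity does not extend to $p_1=\infty$. The orthogonal projection onto $\{(u,\nabla u):u\in W^{1,2}(\R^n)\}$ is a matrix of Mikhlin multipliers, and its Hardy spaces are the Sobolev spaces $W^{1,p}(\R^n)$. For $n\geq2$, Curc\u a \cite{Curca} showed that the identity fails for the couple $(W^{1,1},W^{1,\infty})$.
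\end{rem}

\section{Examples}

\subsection{Graphs}
Suppose that $T$ and $T^*$ are H\"ormander operators. Then $P(f,g):=(f,Tf)$ is an idempotent to which Theorem A applies. In particular, by Proposition \ref{oneinfty}, whenever $f=f_1+f_\infty$ and $Tf=g_1+g_\infty$ in $L_2(N)$, there is a decomposition $f=f'_1+f'_\infty$ in $L_2(N)$ with
\[\|f'_r\|_r+\|Tf'_r\|_r\lesssim\|f_r\|_r+\|g_r\|_r,\qquad r=1,\infty.\]
This covers, for instance, every $L_2$-bounded operator given by the Cauchy kernel on the support of a planar measure of linear growth.

\subsection{Weighted Bergman spaces}
Let $\X$ be the unit disc with the Euclidean metric and the probability measure proportional to $(1-|z|^2)^\alpha dA(z)$, where $\alpha>-1$. It is doubling, but not Ahlfors regular unless $\alpha=0$. The Bergman projection has kernel $k(z,w)=(1-z\bar w)^{-2-\alpha}$. Since $|z-w'|\leq|1-z\bar w'|$, for $|z-w'|>2|w-w'|$ we have
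\[|k(z,w)-k(z,w')|\lesssim|w-w'|\,|1-z\bar w'|^{-3-\alpha}.\]
The set $\{z:|1-z\bar w'|<r\}$ has measure $\lesssim r^{2+\alpha}$, so \eqref{H} follows by summing over dyadic values of $r$. Thus Theorem A and Corollary \ref{interp} hold for the operator-valued weighted Bergman spaces.

\subsection{The size condition is needed without doubling}
Let $\X=\{4n,4n+1:n\geq1\}\subset\R$, with mass $1$ at $4n$ and mass $n^2$ at $4n+1$. It has the dominating function $\Lambda(x,r)=(x+r)^3$. Let $P$ be the orthogonal projection onto the closed span of the functions
\[v_n:=1_{\{4n\}}+n^{-1}1_{\{4n+1\}}.\]
Its kernel vanishes when $\rho(x,y)>1$, so \eqref{H} holds with $\kappa=2$ and a zero left-hand side. We have $K_n(v_n,L_1,L_\infty)\leq2$. On the other hand, every element of $H_1(P)$ or $H_\infty(P)$ is proportional to $v_n$ on $\{4n,4n+1\}$. Hence
\[K_n(v_n,H_1(P),H_\infty(P))\geq\inf_{c\in\mathbb C}\big((n+1)|c|+n|1-c|\big)\geq n.\]
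So \eqref{size} cannot be omitted from Theorem A in the upper doubling case, even for $M=\mathbb C$.

\part{The semicommutative Calder\'on-Zygmund decomposition}

In this part we prove Theorem \ref{CZ}. Implicit constants depend only on $C_\X$ and $\kappa$. Throughout, $T=S\otimes I$ is an arbitrary H\"ormander operator with constant $H$ and kernel $k$. For a Borel set $F$ of finite positive measure, we write $h_F:=1_F/|F|$.

\section{Partitions}

\begin{mdframed}[skipabove=10pt]
\begin{prop}\label{partitions}
Let $B$ be a ball and $\varepsilon>0$. There are a bounded Borel set $Y$ with $|B\setminus Y|\leq\varepsilon$, successively finer finite partitions $\cQ_0=\{Y\},\cQ_1,\dots,\cQ_m$ of $Y$ into Borel sets of positive measure, and Borel sets $Q^*\subset\X$ for $Q\in\cQ_n$, all independent of $S$, with the following properties. Here $\hat Q\in\cQ_{n-1}$ denotes the parent of $Q\in\cQ_n$, for $n\geq1$.
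\begin{enumerate}[label=\upshape(P\arabic*),nosep]
\item The elements of $\cQ_m$ have diameter at most $\varepsilon$.
\item $Q^*\subset\hat Q^*$ and $|Q^*|\lesssim|Q|$.
\item $\int_{\X\setminus Q^*}|S(h_L-h_{L'})|\leq H$ whenever $L,L'\in\cQ_m$ are contained in $Q$.
\item $\|S(h_Q-h_{\hat Q})\|_1\lesssim H$.
\end{enumerate}
\end{prop}
\end{mdframed}
\medskip

A set which occurs in several partitions is regarded as a different object in each. On $\R^n$ with the Lebesgue measure, one can take dyadic cubes and suitable concentric dilates. The general construction is in the spirit of the cells of David and Mattila \cite{DM} and the filtration of Conde-Alonso and Parcet \cite{CP}. It is shorter because only finitely many generations are needed.

Put $r_j:=(100\kappa)^{-j}$ for $j\in\Z$, and fix $\gamma\geq1$, depending only on $C_\X$ and $\kappa$, such that $\Lambda(x,r_{j-1})\leq\gamma\Lambda(x,r_j)$. Let
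\[D_j:=\big\{z\in\X\ :\ |B_{r_{j-2}}(z)|\leq4\gamma^2|B_{r_j}(z)|\big\}.\]
In the doubling case, $D_j=\X$ for all $j$.

\begin{lemm}\label{gap}
Every point belongs to $D_j$ for arbitrarily negative $j$. If $i\leq l$, if $z\notin D_j$ for $i<j\leq l$, and if $\rho(y,z)\leq r_l/2$, then
\[\int_{r_l\leq\rho(x,z)<r_{i-1}}\frac{dx}{\Lambda(y,\rho(x,y))}\leq4\gamma^4.\]
\end{lemm}
\begin{proof}
If $z\notin D_j$ for $i<j\leq l$, iteration gives
\begin{equation}\label{decay}
|B_{r_j}(z)|\leq(2\gamma)^{i-j}|B_{r_{i-1}}(z)|,\qquad i-1\leq j\leq l.
\end{equation}
In particular $|B_{r_l}(z)|\leq2^{i-l}\gamma\Lambda(z,r_l)$. This cannot hold for all $i<l$, which proves the first assertion.

On the annulus $r_{j+1}\leq\rho(x,z)<r_j$, where $i-1\leq j<l$, we have $\rho(x,y)\geq r_{j+2}$. Hence
\[\Lambda(y,\rho(x,y))\geq\gamma^{i-j-4}\Lambda(y,r_{i-2})\geq\gamma^{i-j-4}|B_{r_{i-1}}(z)|.\]
By \eqref{decay}, the annulus contributes at most $2^{i-j}\gamma^4$. It remains to sum over $j\geq i-1$.
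\end{proof}

\begin{proof}[Proof of Proposition \ref{partitions}]
Let $o$ be the centre of $B$. Choose $j_0$ with $o\in D_{j_0}$ and $B\subset B_{r_{j_0}}(o)$, and choose $J\geq j_0$ with $r_J\leq\varepsilon$. We build countable Borel partitions $\cP_{J+1},\cP_J,\dots,\cP_{j_0}$ of $\X$, whose members we call cells. The cells of $\cP_{j+1}$ will have diameter at most $r_j$.

\textit{Step 1: the finest partition.} For $z\in\bigcup_{j>J}D_j$, let $g(z)$ be the least $j>J$ with $z\in D_j$. For $j=J+1,J+2,\dots$ in turn, select a maximal disjoint family of balls $B_{r_j}(z)$ with $g(z)=j$ which avoid the balls already selected. This gives a countable disjoint family $(B_\nu)$. By maximality, the doubled balls $2B_\nu$ cover $\bigcup_{j>J}D_j$. Put
\[L_\nu:=B_\nu\cup\Big(2B_\nu\setminus\Big(\bigcup_{\nu'}B_{\nu'}\cup\bigcup_{\nu'<\nu}2B_{\nu'}\Big)\Big).\]
If $B_\nu=B_{r_j}(z)$, the cell $L_\nu$ has \textit{centre} $z$ and \textit{generation} $j$. Divide the rest of $\X$ into countably many Borel sets of diameter at most $r_J$, called \textit{residual} cells. They meet no $D_j$ with $j>J$. All these cells form $\cP_{J+1}$, and we set $Q^*:=\emptyset$ for each of them.

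\textit{Step 2: merging.} Let $j_0\leq j\leq J$, and suppose that $\cP_{j+1}$ is built. Let $Z_j$ be a maximal subset of $D_j$ whose points are at mutual distance at least $4r_j$, containing $o$ if $o\in D_j$. A cell of $\cP_{j+1}$ meets at most one ball $B_{r_j}(z)$ with $z\in Z_j$. If it does, assign it to that $z$. Assign any other cell which meets $\bigcup_{z\in Z_j}B_{4r_j}(z)$ to one of the $z\in Z_j$ for which it meets $B_{4r_j}(z)$. The cells assigned to $z$ merge into a new cell $Q$, with centre $z$ and generation $j$, and we set $Q^*:=B_{20\kappa r_j}(z)$. The new cells and the unassigned ones form $\cP_j$. Their diameters are at most $10r_j\leq r_{j-1}$. By maximality of $Z_j$, an unassigned cell does not meet $D_j$.

Every cell $Q$ with centre $z$ and generation $j$ satisfies
\begin{equation}\label{cell}
z\in D_j,\qquad B_{r_j}(z)\subset Q\subset B_{5r_j}(z),\qquad|Q^*|\leq|B_{r_{j-2}}(z)|\leq4\gamma^2|Q|.
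\end{equation}
If a cell $Q$ merges into $\hat Q$, then $Q^*\subset\hat Q^*$, because $5r_i+20\kappa r_{i+1}\leq20\kappa r_i$. Suppose that $Q$ has generation $j\leq J$. For $x\notin Q^*$ and $y,y'\in Q$ we have $\rho(x,y')>10\kappa r_j>\kappa\rho(y,y')$. Averaging \eqref{H} therefore gives
\begin{equation}\label{far}
\int_{\X\setminus Q^*}|S(h_F-h_{F'})|\leq H\qquad\text{for }F,F'\subset Q\text{ of positive measure}.
\end{equation}

\textit{Step 3: a local estimate.} Suppose that $Q$ merges into a cell $\hat Q$ of generation $i$. We claim that
\begin{equation}\label{near}
\int_{\hat Q^*}|S1_F|\lesssim H|Q|\qquad\text{for every Borel set }F\subset Q.
\end{equation}
Note that $\hat Q^*\subset B_{r_{i-1}}(y)$ for every $y\in Q$.

First let $Q$ have centre $z$ and generation $j>i$. Then $z\notin D_{j'}$ for $i<j'<j$. For $j'\leq J$ this is because $Q$ was left unassigned, and for $j'>J$ it follows from the definition of $g(z)$. By the Cauchy-Schwarz inequality and \eqref{cell}, the integral of $|S1_F|$ over $B_{r_{j-2}}(z)$ is at most $2\gamma H|Q|$. If $i=j-1$, this ball contains $\hat Q^*$ and we are done. This always happens in the doubling case. Otherwise, the integral over the rest of $\hat Q^*$ is at most $4\gamma^4H|F|$, by \eqref{size} and Lemma \ref{gap} with $l=j-1$.

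Now let $Q$ be residual, which does not occur in the doubling case. Then $Q$ meets no $D_j$ with $j>i$. Lemma \ref{gap}, with $z=y$ and $l\to\infty$, and \eqref{size} give $\int_{\hat Q^*\setminus\{y\}}|k(x,y)|\,dx\leq4\gamma^4H$ for $y\in Q$. If $F\subset Q$ is closed in $\X$, it follows that
\[\int_{\hat Q^*}|S1_F|\leq\int_F|S1_F|+\int_F\int_{\hat Q^*\setminus F}|k(x,y)|\,dx\,dy\leq(1+4\gamma^4)H|F|.\]
A Borel set of finite measure can be approximated from inside by closed sets, and $S$ is continuous on $L_2$. So \eqref{near} holds for all $F$.

\textit{Step 4: a finite subsystem.} Let $R\in\cP_{j_0}$ be the cell of generation $j_0$ with centre $o$. It contains $B$. Put $m:=J+1-j_0$, and let $\cR_n$ be the set of cells of $\cP_{j_0+n}$ contained in $R$. Fix $\delta>0$ and keep $R$. Inductively, for each kept cell of $\cR_{n-1}$, keep finitely many of its children in $\cR_n$, of positive measure, which fill a proportion at least $1-\delta$ of it. Let $Y$ be the union of the kept cells of $\cR_m$. Every kept cell $Q$ satisfies $|Q\cap Y|\geq(1-\delta)^m|Q|$. For $\delta$ small we thus have $|Q\cap Y|\geq|Q|/2$ and $|R\setminus Y|\leq\varepsilon$.

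Let $\cQ_n$ consist of the sets $Q\cap Y$ with $Q\in\cR_n$ kept, and put $(Q\cap Y)^*:=Q^*$. Properties (P1) and (P2) are clear. Property (P3) is \eqref{far}, except for the cells of $\cP_{J+1}$, for which $L=L'$. Property (P4) is trivial for an unassigned cell. If $Q$ merges into $\hat Q$, put $F:=Q\cap Y$ and $\hat F:=\hat Q\cap Y$. Then \eqref{far}, \eqref{near} and \eqref{cell} give
\[\|S(h_F-h_{\hat F})\|_1\leq H+\int_{\hat Q^*}|Sh_F|+|\hat Q^*|^{1/2}H|\hat F|^{-1/2}\lesssim H.\qedhere\]
\end{proof}

\section{The decomposition}

\subsection{Reductions}
Every $f\in(L_1\cap L_2)(N)$ is a combination, with coefficients $\pm1,\pm i$, of four positive elements of $L_1$-norm at most $\|f\|_1$. Taking the infimum of the four corresponding projections, we see that it suffices to prove Theorem \ref{CZ} for $f\geq0$, $f\neq0$. We may also replace $f$ by any $\tilde f\geq0$ with $\|\tilde f\|_1\leq\|f\|_1$ and $\|f-\tilde f\|_2^2\leq s\|f\|_1$, since $f-\tilde f$ can be added to $a$.

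Choose a ball $B_0$ and $t>0$ such that $f':=1_{B_0}\min\{f,t\}$ is close to $f$ in $L_2(N)$. Apply Proposition \ref{partitions} with a large ball $B\supset B_0$ and a small $\varepsilon$. Let $E_n$ be the averaging operator over the sets of $\cQ_n$, with value $0$ outside $Y$. It is a positive contraction on $L_1(N)$ and $L_2(N)$. If $\psi$ is a Lipschitz function with bounded support contained in $B$, then (P1) shows that $\|E_m\psi-\psi\|_2\to0$ as $\varepsilon\to0$. Such functions, for varying $B$, are dense in $L_2(\X)$. So $\tilde f:=E_mf'$ is an admissible replacement when $B$ is large and $\varepsilon$ is small enough. If $|\X|<\infty$, we can also arrange that $|\X|\leq2|Y|$. If $|\X|=\infty$, we can arrange that $E_0\tilde f\leq t|B_0|/|Y|\leq s$. From now on we thus assume that
\begin{equation}\label{reduced}
f=E_mf\in(L_1\cap L_\infty)(N)_+,\qquad\text{and either }\ |\X|\leq2|Y|\ \text{ or }\ E_0f\leq s.
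\end{equation}
All the functions on $Y$ considered below are constant on the sets of $\cQ_m$, and all sums are finite.

\subsection{Cuculescu's projections}
Let $f_n:=E_nf$. Following \cite{Cuculescu}, define on $Y$
\[q_{-1}:=1,\qquad e_n:=1_{(s,\infty)}(q_{n-1}f_nq_{n-1}),\qquad q_n:=q_{n-1}-e_n,\qquad0\leq n\leq m.\]
We write $f_Q$, $e_Q$, $q_Q$ for the values of $f_n$, $e_n$, $q_n$ on $Q\in\cQ_n$. The projections $e_n$ are pairwise orthogonal, and
\begin{equation}\label{cuc}
q_nf_nq_n\leq s,\qquad e_nf_nq_n=0,\qquad se_n\leq e_nf_ne_n,\qquad s\sum_n\sigma(e_n)\leq\sum_n\sigma(e_nf)\leq\|f\|_1.
\end{equation}
For $1\leq n\leq m$, put
\[d_n:=q_{n-1}fq_{n-1}-q_nfq_n=e_nfq_{n-1}+q_nfe_n.\]
Then $E_nd_n=e_nf_ne_n$ by \eqref{cuc}. We split $d_n=a_n+b_n+c_n$, where
\[a_n:=E_{n-1}d_n,\qquad b_n:=d_n-e_nf_ne_n,\qquad c_n:=e_nf_ne_n-a_n.\]
Note that $a_n\geq0$ and $E_nb_n=0$. With $b_0:=f-q_0fq_0$, we have $f=a+b$, where
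\[a:=q_mfq_m+\sum_{n=1}^ma_n,\qquad b:=b_0+\sum_{n=1}^mb_n+\sum_{n=1}^mc_n.\]
Apart from $b_0$, this is the decomposition for nonregular filtrations of \cite{CCP}. The projection is defined by
\[1-p:=(1_\X\otimes e_Y)\vee\bigvee_{n=1}^m\bigvee_{Q\in\cQ_n}1_{Q^*}\otimes e_Q,\]
where $e_Y$ is the constant value of $e_0$.

\begin{lemm}\label{easy}
We have $\|a\|_2^2\leq6s\|f\|_1$ and $\sigma(1-p)\lesssim s^{-1}\|f\|_1$. Moreover, $pT(b_0)p=0$ and $\sum_n\|Tc_n\|_1\lesssim H\|f\|_1$.
\end{lemm}
\begin{proof}
The bound for $a$ is as in \cite{CCP}. Since $f=f_m$, we have $\|q_mfq_m\|_2^2\leq s\|f\|_1$. Next,
\[E_{n-1}\sum_{j\geq n}a_j=E_{n-1}\sum_{j\geq n}d_j\leq q_{n-1}f_{n-1}q_{n-1}\leq s.\]
Hence $\|\sum_na_n\|_2^2\leq2\sum_n\sigma(a_n\sum_{j\geq n}a_j)\leq2s\sum_n\sigma(a_n)\leq2s\|f\|_1$.

By \eqref{reduced}, either $e_Y=0$ or $|\X|\tau(e_Y)\leq2\sigma(e_0)$. With (P2) and \eqref{cuc}, this gives the bound for $\sigma(1-p)$. We have $b_0=e_Yf+q_Yfe_Y$, the operator $T$ commutes with left and right multiplication by elements of $M$, and $p(1_\X\otimes e_Y)=0$. So $pT(b_0)p=0$. Finally,
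\[c_n=\sum_{Q\in\cQ_n}(h_Q-h_{\hat Q})\otimes|Q|e_Qf_Qe_Q,\]
so $\|Tc_n\|_1\lesssim H\sigma(e_nf)$ by (P4).
\end{proof}

\section{The bad part}

It remains to estimate $pT(\sum_{n\geq1}b_n)p$. Define scalar functions on $Y$ by
\[u_n(y):=\tau(e_n(y)f(y)),\qquad w_n:=3u_n+3E_nu_n+u_{n+1},\qquad1\leq n\leq m,\]
with $u_{m+1}:=0$. They are nonnegative, and \eqref{cuc} gives
\begin{equation}\label{weights}
s\tau(e_n(y))\leq\tau\big((e_nf_ne_n)(y)\big)=E_nu_n(y),\qquad\sum_{n=1}^m\int_Yw_n\leq7\|f\|_1.
\end{equation}
For a scalar function $\varphi$ on $Y$ and $y\in Q\in\cQ_n$, put
\[\omega_n(\varphi)(y):=\frac1{|Q|}\int_Q|\varphi(y)-\varphi(y')|\,dy'.\]

\begin{mdframed}[skipabove=10pt]
\begin{theo}\label{key}
Let $\chi_1\leq\dots\leq\chi_m$ be indicator functions on $Y$, with $\chi_n$ constant on the sets of $\cQ_n$. For every $\varphi:Y\to\mathbb C$ constant on the sets of $\cQ_m$, we have
\[\Big\|\sum_{n=1}^m\int_Y\chi_n\varphi\,b_n\Big\|_{L_1(M)}\leq4\sum_{n=1}^m\int_Y\chi_n\,\omega_n(\varphi)\,w_n.\]
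\end{theo}
\end{mdframed}
\medskip

The heart of the proof is the following lemma.

\begin{lemm}\label{onesided}
Let $A$ be a union of sets of $\cQ_m$. For $1\leq n\leq m$, let $G_n$ be a union of sets of $\cQ_n$ such that $E_n1_A\geq1/2$ on $Y\setminus G_n$. Assume that $A\cap G_m=\emptyset$, and put $\theta_n:=\chi_n1_{G_n}$. Then
\[\Big\|\sum_{n=1}^m\int_A\theta_nb_n\Big\|_{L_1(M)}\leq\sum_{n=1}^m\int_A\theta_nw_n.\]
\end{lemm}
\begin{proof}
By \eqref{weights}, the terms $e_nf_ne_n$ contribute at most $\sum_n\int_A\theta_nE_nu_n$. We turn to the terms $d_n$.

Call $Q\in\cQ_j$, where $2\leq j\leq m$, an \textit{exit cube} if $\theta_{j-1}=1$ and $\theta_j=0$ on $Q$. Since $\chi_j\geq\chi_{j-1}$, an exit cube is disjoint from $G_j$, and so
\begin{equation}\label{dense}
|Q|\leq2|A\cap Q|.
\end{equation}
The functions $\theta_1,\dots,\theta_j$ are constant on $Q$. Let $i\geq1$ be the least index such that $\theta_i=\dots=\theta_{j-1}=1$ on $Q$, and put $I_Q:=\{i,\dots,j-1\}$. If $y\in A$, then $\theta_m(y)=0$. Therefore $\{n:\theta_n(y)=1\}$ is the disjoint union of the intervals $I_Q$, over the exit cubes containing $y$. It follows that
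\[\sum_n\int_A\theta_nd_n=\sum_{Q\text{ exit}}\Delta_Q,\qquad\Delta_Q:=\int_{A\cap Q}\sum_{n\in I_Q}d_n=\int_{A\cap Q}\big(q_{i-1}fq_{i-1}-q_{j-1}fq_{j-1}\big).\]

Fix an exit cube $Q\in\cQ_j$. Let $F:=\int_{A\cap Q}f\in L_1(M)_+$, and let $e$ be the constant value of $\sum_{n\in I_Q}e_n$ on $Q$. On $Q$ we have $q_{i-1}=e+q_{j-1}$ and $q_{j-1}=e_Q+q_Q$. Hence
\[\Delta_Q=eFe+(eFe_Q+e_QFe)+(eFq_Q+q_QFe).\]
We have $\|eFe\|_1=\tau(eF)$ and
\[2\|eFe_Q\|_1\leq2\|eF^{1/2}\|_2\|F^{1/2}e_Q\|_2\leq\tau(eF)+\tau(e_QF).\]
Since $f\geq0$, we have $F\leq|Q|f_Q$. By \eqref{cuc} and \eqref{dense},
\[\|F^{1/2}q_Q\|_\infty^2=\|q_QFq_Q\|_\infty\leq s|Q|\leq2s|A\cap Q|.\]
H\"older's inequality now gives
\[2\|eFq_Q\|_1\leq2\|e\|_2\|eF^{1/2}\|_2\|F^{1/2}q_Q\|_\infty\leq\tau(eF)+2s\tau(e)|A\cap Q|.\]
Adding these bounds and using \eqref{weights}, we obtain
\[\|\Delta_Q\|_1\leq3\tau(eF)+2s\tau(e)|A\cap Q|+\tau(e_QF)\leq\int_{A\cap Q}\sum_{n\in I_Q}\big(3u_n+2E_nu_n+u_{n+1}\big).\]
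Here $\tau(e_QF)=\int_{A\cap Q}u_j$ is absorbed by the term $n=j-1$. The sum of the right-hand side over all exit cubes is $\sum_n\int_A\theta_n(3u_n+2E_nu_n+u_{n+1})$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{key}]
First let $\varphi=1_A$. Put $G_n:=\{y\in Y:E_n1_A(y)\leq1/2\}$, and take complements in $Y$. Since $E_nb_n=0$, we may subtract $1_{G_n^c}$ from $1_A$ in the $n$-th integral. We have
\[1_A-1_{G_n^c}=1_{A\cap G_n}-1_{A^c\cap G_n^c}.\]
As $G_m=A^c$, Lemma \ref{onesided} applies both to $(A,(G_n))$ and to $(A^c,(G_n^c))$. On $A\cap G_n$ we have $\omega_n(1_A)=1-E_n1_A\geq1/2$, and on $A^c\cap G_n^c$ we have $\omega_n(1_A)=E_n1_A>1/2$. This proves the inequality for $1_A$, with constant $2$.

If $\varphi$ is real with minimum $t_0$, then
\[\varphi=t_0+\int_{t_0}^\infty1_{\{\varphi>t\}}\,dt,\qquad\omega_n(\varphi)=\int_{t_0}^\infty\omega_n(1_{\{\varphi>t\}})\,dt.\]
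The constant $t_0$ contributes nothing, because $\int_Y\chi_nb_n=0$. So the inequality holds for real $\varphi$ with constant $2$. Taking real and imaginary parts gives the general case.
\end{proof}

\begin{proof}[Proof of Theorem \ref{CZ}]
For almost every $x\in\X$, define $\varphi^x$ on $Y$ by $\varphi^x(y):=(Sh_L)(x)$ for $y\in L\in\cQ_m$. Since $b_n$ is constant on the sets of $\cQ_m$,
\[(Tb_n)(x)=\int_Y\varphi^x(y)\,b_n(y)\,dy.\]
Let $\chi_n^x$ be the indicator function of the union of those $Q\in\cQ_n$ for which $x\notin Q^*$. By (P2), $\chi_n^x\leq\chi_{n+1}^x$. On $Q\in\cQ_n$ we have
\[b_n=e_Qfq_{\hat Q}+q_Qfe_Q-e_Qf_Qe_Q,\]
and $p(x)e_Q=e_Qp(x)=0$ if $x\in Q^*$. Therefore
\[p(x)\sum_{n=1}^m(Tb_n)(x)\,p(x)=p(x)\Big[\sum_{n=1}^m\int_Y\chi_n^x\varphi^xb_n\Big]p(x).\]
If $y\in L\subset Q$, with $L\in\cQ_m$ and $Q\in\cQ_n$, then (P3) gives
\[\int_\X\chi_n^x(y)\,\omega_n(\varphi^x)(y)\,dx=\sum_{L'\in\cQ_m,\ L'\subset Q}\frac{|L'|}{|Q|}\int_{\X\setminus Q^*}|S(h_L-h_{L'})|\leq H.\]
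We apply Theorem \ref{key} for each $x$ and integrate over $\X$. By Fubini's theorem and \eqref{weights},
\[\Big\|pT\Big(\sum_{n=1}^mb_n\Big)p\Big\|_1\leq4H\sum_{n=1}^m\int_Yw_n\leq28H\|f\|_1.\]
The elements $a$, $b$ and $p$ do not depend on $T$. Together with Lemma \ref{easy}, this completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bourgain} J. Bourgain, \emph{Some consequences of Pisier's approach to interpolation}, Israel J. Math. 77 (1992), 165--185.

\bibitem{CCP} L. Cadilhac, J. M. Conde-Alonso and J. Parcet, \emph{Spectral multipliers in group algebras and noncommutative Calder\'on-Zygmund theory}, J. Math. Pures Appl. 163 (2022), 450--472.

\bibitem{CP} J. M. Conde-Alonso and J. Parcet, \emph{Nondoubling Calder\'on-Zygmund theory: a dyadic approach}, J. Fourier Anal. Appl. 25 (2019), 1267--1292.

\bibitem{Cuculescu} I. Cuculescu, \emph{Martingales on von Neumann algebras}, J. Multivariate Anal. 1 (1971), 17--27.

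\bibitem{Curca} E. Curc\u a, \emph{On the interpolation of the spaces $W^{l,1}(\R^d)$ and $W^{r,\infty}(\R^d)$}, Rev. Mat. Iberoam. 40 (2024), 931--986.

\bibitem{DM} G. David and P. Mattila, \emph{Removable sets for Lipschitz harmonic functions in the plane}, Rev. Mat. Iberoam. 16 (2000), 137--215.

\bibitem{DDP} P. G. Dodds, T. K. Dodds and B. de Pagter, \emph{Noncommutative K\"othe duality}, Trans. Amer. Math. Soc. 339 (1993), 717--750.

\bibitem{FK} T. Fack and H. Kosaki, \emph{Generalized $s$-numbers of $\tau$-measurable operators}, Pacific J. Math. 123 (1986), 269--300.

\bibitem{HWWX} G. Hong, L. Wang, X. Wang and B. Xu, \emph{Noncommutative maximal weak type $(1,1)$ estimates for convolution operators under $L_1$-H\"ormander conditions}, arXiv:2610.25761.

\bibitem{Hytonen} T. Hyt\"onen, \emph{A framework for non-homogeneous analysis on metric spaces, and the RBMO space of Tolsa}, Publ. Mat. 54 (2010), 485--504.

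\bibitem{Jones} P. W. Jones, \emph{$L^\infty$ estimates for the $\bar\partial$ problem in a half-plane}, Acta Math. 150 (1983), 137--152.

\bibitem{KX} S. V. Kislyakov and Q. Xu, \emph{Real interpolation and singular integrals}, St. Petersburg Math. J. 8 (1997), 593--615.

\bibitem{LaiXu} X. Lai and L. Xu, \emph{Noncommutative weak type $(1,1)$ estimates for Calder\'on-Zygmund operators with a class of $L_1$-integral conditions}, arXiv:2512.06843.

\bibitem{Moyart} H. Moyart, \emph{Bourgain's method for $K$-closedness in the semicommutative setting}, arXiv:2604.23864.

\bibitem{MoyartNote} H. Moyart, \emph{A note on Pisier's method in interpolation of abstract Hardy spaces}, arXiv:2603.16793.

\bibitem{Parcet} J. Parcet, \emph{Pseudo-localization of singular integrals and noncommutative Calder\'on-Zygmund theory}, J. Funct. Anal. 256 (2009), 509--593.

\bibitem{Pisier} G. Pisier, \emph{Interpolation between $H^p$ spaces and non-commutative generalizations I}, Pacific J. Math. 155 (1992), 341--368.

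\bibitem{PX} G. Pisier and Q. Xu, \emph{Non-commutative $L^p$-spaces}, Handbook of the Geometry of Banach Spaces, Vol. 2, North-Holland, 2003, 1459--1517.

\end{thebibliography}

\end{document}
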